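\documentclass[aps,pre,amssymb,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Computing Lyapunov Exponents on Invariant Tori\\ using Weighted Averages of the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smoothly weighted averages of stretching factors have been observed to give the Lyapunov spectrum of a
regular orbit with super-polynomial accuracy. However, this gain can be lost through shear, weak chaos,
or a singular Jacobian. We prove that on analytic invariant tori there need be no exceptions if the weights
are applied to the Jacobian itself. For almost every rotation vector, in any dimension, $T$ iterates give
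the whole spectrum with error $\exp(-T^{\zeta})$, $\zeta>0$, at a cost polynomial in $T$. On a circle with any
given irrational rotation number the error is $e^{-cT}$, and no method can improve this beyond the
value of $c$. We do not assume that the linearization is reducible, invertible or hyperbolic, or that the
exponents are distinct.
\end{abstract}
\maketitle

\section{Introduction}

The Lyapunov spectrum of an orbit lists the exponential rates at which tangent vectors grow or decay.
For a quasiperiodic orbit it measures the stability of the torus that the orbit fills.
Formally, let $f$ be a real analytic map of an $n$-dimensional phase space, a product of lines and circles.
Suppose that $f$ has an analytic invariant torus $K(\bT^d)$, $\bT=\bR/\bZ$, with incommensurate rotation
vector $\omega$, so that $f(K(\theta))=K(\theta+\omega)$. Tangent vectors evolve under
\[
 A(\theta)=Df(K(\theta)),\qquad A_m(\theta)=A(\theta+(m-1)\omega)\cdots A(\theta).
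\]
Let $\Lambda^k$ denote the $k$th exterior power and $\|\cdot\|$ the operator norm. The exponents
$\mu^{(1)}\ge\dots\ge\mu^{(n)}\ge-\infty$ of almost every orbit on the torus are given by
\begin{equation}\label{eq:Lk}
 L^k\equiv\mu^{(1)}+\dots+\mu^{(k)}=\lim_{m\to\infty}\frac{a^k_m}{m},\qquad
 a^k_m=\int_{\bT^d}\ln\|\Lambda^kA_m(\theta)\|\,d\theta .
\end{equation}
The sequence $a_m^k$ is subadditive in $m$. We place the origin of $\theta$ at the initial point $x_0$,
so an orbit of length $T$ supplies the matrices
\[
 J_t=Df(x_t)=A(t\omega),\qquad 0\le t<T .
\]
Neither $K$ nor $A$ is taken to be known.

The usual computation averages the logarithms of Gram--Schmidt stretching factors \cite{Benettin}.
Das et al.\ \cite{DSSY} replaced the plain average by a weighted Birkhoff average (WBA), and observed fast
convergence of the exponents. Sander and Meiss \cite{SM} found numerically that the WBA
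typically gives the whole spectrum of a regular orbit with an error smaller than any power of $1/T$.
They also found three nonchaotic situations in which it does not: shear, weak chaos, and noninvertibility.
The convergence theory of the WBA begins with \cite{DY} and now includes stretched exponential and optimal
rates \cite{TL25,TL26}; see also the adaptive weights of \cite{RB}. This theory concerns a fixed, regular
function on the torus, and the stretching factors need not settle down to such a function.
Fast methods that work directly with $A$ are designed for reducible or uniformly hyperbolic
linearizations \cite{HLS,Haro}.

Our goal is a method that converges rapidly for \emph{every} analytic $A$. We will see that the error
can be made $\exp(-T^\zeta)$ on Diophantine tori (Theorem~\ref{thm:tori}) and $e^{-cT}$ on all irrational
circles (Theorem~\ref{thm:circles}), and that nothing better than $\exp(-CT^{1/d})$ is possible
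(Theorem~\ref{thm:lower}). To our knowledge, no super-polynomial rate was previously known for an
algorithm in this generality.

The tools come from the theory of quasiperiodic Schr\"odinger operators. Goldstein and Schlag \cite{GS}
introduced the avalanche principle and showed that $(a^1_{2m}-a^1_m)/m$ converges rapidly to a positive
exponent. This was extended to larger matrices with gaps in their spectra by Schlag \cite{Schlag} and by
Duarte and Klein \cite{DK16,DK19}. Avila \cite{Avila} and Avila, Jitomirskaya and Sadel \cite{AJS} described
how the exponents depend on an imaginary shift of $\theta$ when $d=1$. Our use of convexity, in the shift
and in $k$, follows the continuity proof in \cite{AJS}. To apply these results one must know where the gaps
are and how small a shift to take, and must be able to evaluate nearly singular integrals. We replace this
knowledge by finite tests on orbit data. We show that every true gap eventually passes, and that nothing
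else which passes can spoil the answer.

Section~\ref{sec:methods} defines the two methods. In \S\ref{sec:results} we prove their convergence, bound
their cost, establish the lower bound, and return to the outliers of \cite{SM}.
Section~\ref{sec:conclusions} discusses what remains open.

\section{Weighted average methods}\label{sec:methods}

Both methods average the matrices $J_t$ to obtain a trigonometric polynomial $\tA$. They then estimate $L^k$
for certain \emph{accepted} indices $k$, and fill in the other indices by concavity. Throughout,
$|x|_\bZ$ is the distance from $x$ to $\bZ$, $|j|$ is the maximum norm on $\bZ^d$, and $\sigma_2$ is the second
singular value (zero for a scalar). We use $\Lambda^0=1$ and $\Lambda^{n+1}=0$. The positive constants $c,C$
may depend on $A$ and $\omega$ and may change from line to line.

\subsection{Gaps}

Let $k_*$ be the largest $k$ for which $L^k$ is finite. Call $k\in\{1,\dots,k_*\}$ a \emph{gap index} if
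$\mu^{(k)}>\mu^{(k+1)}$, where $\mu^{(n+1)}=-\infty$.

Given estimates $\ell_k$ for the accepted indices, let $\hat\ell$ be the least concave function lying on or above
the points $(0,0)$ and $(k,\ell_k)$. The output of each method is
\begin{equation}\label{eq:output}
 \mu_T^{(j)}=\hat\ell(j)-\hat\ell(j-1)
\end{equation}
for $j$ up to the largest accepted index, and $\mu_T^{(j)}=-\infty$ beyond it.

\begin{lemma}\label{lem:hull}
Suppose that every accepted $k$ has $k\le k_*$ and $\ell_k\le L^k+\eta$, and that every gap index is accepted and
has $\ell_k\ge L^k-\eta$. Then $|\mu_T^{(j)}-\mu^{(j)}|\le2\eta$ for $j\le k_*$, and
$\mu_T^{(j)}=\mu^{(j)}=-\infty$ for $j>k_*$.
\end{lemma}

\begin{proof}
If $k_*>0$ it is a gap index, so it is the largest accepted index. Let $L$ be the piecewise linear interpolant
of $L^k$ on $[0,k_*]$. It is concave, so $\hat\ell\le L+\eta$. Its corners are gap indices, so concavity of
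$\hat\ell$ gives $\hat\ell\ge L-\eta$.
\end{proof}

\subsection{Bump Function Weights}\label{sec:bump}

Method I uses the standard weights $w_T(t)\propto g(t/T)$, $0\le t<T$, normalized to have sum one, where
$g(\tau)=\exp(-1/(\tau(1-\tau)))$ on $(0,1)$ and $g=0$ elsewhere. Set
\[
 N=\lfloor T^{1/(2d+2)}\rfloor,\qquad \beta=\tfrac1{2d+3},\qquad m=\lfloor T^{\beta/3}\rfloor .
\]
As in \cite{DSSY,TL25}, we compute Fourier coefficients by the WBA:
\begin{equation}\label{eq:fourier}
 \tA(\theta)=\sum_{|j|\le N}\hat A^T_je^{2\pi ij\cdot\theta},\qquad
 \hat A^T_j=\sum_{t=0}^{T-1}w_T(t)e^{-2\pi itj\cdot\omega}J_t .
\end{equation}
Form the products $\tA_q$ for $q=m,2m$, and the integrals
\begin{equation}\label{eq:b}
 b^k_q=\int_{\bT^d}\ln\max\bigl(\|\Lambda^k\tA_q(\theta)\|,\,e^{-m^2}\bigr)\,d\theta,\qquad 0\le k\le n+1 .
\end{equation}
An index $1\le k\le n$ is accepted if
\begin{equation}\label{eq:testI}
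 b^k_m\ge-\tfrac12m^2\quad\text{and}\quad
 2\bigl(b^k_{2m}-b^k_m\bigr)-b^{k-1}_m-b^{k+1}_m\ge\frac m{\ln m}.
\end{equation}
In that case $\ell_k=(b^k_{2m}-b^k_m)/m$.

\subsection{Interpolation Weights}\label{sec:interp}

Method II applies when $d=1$. Dropping a point if necessary, let $T=2N+1$, and now set $m=\lfloor\sqrt T\rfloor$.
We use the Lagrange weights, which also sum to one but are complex when $\theta$ is:
\begin{equation}\label{eq:lagrange}
 \tA(\theta)=\sum_{t=0}^{T-1}J_t\prod_{\substack{0\le s<T\\ s\ne t}}\frac{\sin\pi(\theta-s\omega)}{\sin\pi(t-s)\omega}
 \equiv\sum_{|j|\le N}\hat A^T_je^{2\pi ij\theta}.
\end{equation}
Call $y\in\{2^{-1},\dots,2^{-m}\}$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 \sum_{|j|\le N}\|\hat A^T_j\|\bigl(e^{6\pi|j|y}-1\bigr)\le1 .
\end{equation}
For a given $k$, say that a height $y$ \emph{passes} if $G(\theta)=\Lambda^k\tA_m(\theta+iy)$ satisfies, for all real $\theta$,
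\begin{equation}\label{eq:testII}
 \|G(\theta)\|\ge e^{-m^{3/2}},\qquad
 \frac{\sigma_2(G(\theta))}{\|G(\theta)\|}\le\frac1{m^3},\qquad
 \frac{\|G(\theta+m\omega)G(\theta)\|}{\|G(\theta+m\omega)\|\,\|G(\theta)\|}\ge\frac1m .
\end{equation}
This is a version of the criterion for domination in \cite[\S3]{AJS}. At a passing height, define
\begin{equation}\label{eq:Ltilde}
 \tilde L^k(y)=\frac1{Tm}\int_\bT\ln\frac{\|\Lambda^k\tA_{2Tm}(\theta+iy)\|}{\|\Lambda^k\tA_{Tm}(\theta+iy)\|}\,d\theta .
\end{equation}
The index $k$ is accepted if there is an admissible $y$ for which both $y$ and $2y$ pass. Then $\ell_k$ is the
maximum over such $y$ of
\[
 2\tilde L^k(y)-\tilde L^k(2y).
\]

In both methods, integrals are evaluated to within $e^{-T}$, and tests are applied to rational approximations of the
same accuracy. These errors are absorbed by the estimates below. Neither method needs
the width of analyticity of $A$ or the size of any gap.

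\section{Convergence results}\label{sec:results}

For the first theorem we assume the Diophantine condition
\begin{equation}\label{eq:DC}
 |j\cdot\omega|_\bZ\ge\gamma|j|^{-d-1}\qquad\text{for some }\gamma>0\text{ and all }j\in\bZ^d\setminus\{0\},
\end{equation}
which holds for almost every $\omega$. Exponents equal to $-\infty$ will be reported exactly, and we count
their error as zero. Costs are bit operations for fixed $n$ and $d$, and exclude the generation of the orbit.

\begin{theorem}\label{thm:tori}
Let $A$ be any real analytic $n\times n$ matrix function on $\bT^d$, and let $\omega$ satisfy \eqref{eq:DC}.
There is a $\zeta>0$ such that, for all large $T$, Method I gives
\[
 \max_j|\mu_T^{(j)}-\mu^{(j)}|\le\exp(-T^\zeta).
\]
This remains true if $\omega$ and the $J_t$ are supplied with errors up to $\exp(-T^\beta)$.
The cost is polynomial in $T$.
\end{theorem}

\begin{theorem}\label{thm:circles}
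Let $A$ be any real analytic $n\times n$ matrix function on $\bT$, and let $\omega$ be any irrational number.
There is a $c>0$ such that, for all large $T$, Method II gives
\[
 \max_j|\mu_T^{(j)}-\mu^{(j)}|\le e^{-cT}.
\]
The cost, and the number of digits of $\omega$ and $J_t$ that are used, are polynomial in $T$ and
$\ln(1/\min_{0<t<T}|t\omega|_\bZ)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $C(d)$ with the following property. For any incommensurate $\omega$ and any rule that estimates the
spectrum from $\omega$ and $(x_t,J_t)_{t<T}$, there is an analytic diffeomorphism of $\bT^d\times\bR$, with an analytic invariant
torus of rotation vector $\omega$, for which the error is at least $\exp(-C(d)T^{1/d})$ for infinitely many $T$.
\end{theorem}

In particular, under \eqref{eq:DC} the cost of $p$ correct digits is polynomial in $p$.
We prove the error bounds first, and the statements about cost in \S\ref{sec:cost}.

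\subsection{Long Products}

We need the avalanche principle \cite{GS,DK16} for complex and possibly singular matrices.
Since the proof is short, we include it.

\begin{lemma}\label{lem:AP}
Let $0<\eps\le1$ and $0\le\kappa\le\eps^2/100$. Let $G_0,\dots,G_{q-1}$ be nonzero square matrices with
\begin{equation}\label{eq:AP}
 \sigma_2(G_i)\le\kappa\|G_i\|,\qquad \rho_i\equiv\frac{\|G_{i+1}G_i\|}{\|G_{i+1}\|\,\|G_i\|}\ge\eps .
\end{equation}
Then any adjacent products $P=G_l\cdots G_{j+1}$ and $Q=G_j\cdots G_i$ satisfy
\begin{equation}\label{eq:quasi}
 \|PQ\|\ge\tfrac\eps2\|P\|\,\|Q\|>0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:telescope}
 \Bigl|\ln\|G_{q-1}\cdots G_0\|-\sum_{i=0}^{q-1}\ln\|G_i\|-\sum_{i=0}^{q-2}\ln\rho_i\Bigr|\le\frac{12q\kappa}{\eps^2}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|G_i\|=1$, and write $G_i=u_iv_i^*+R_i$ with unit vectors $u_i,v_i$ and $\|R_i\|\le\kappa$.
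We use induction on the number of factors in $PQ$. Write $P=P'G_{j+1}$, where $P'$ may be the identity.
By induction $\|P\|\ge\frac\eps2\|P'\|>0$, so $\|P'R_{j+1}\|\le(2\kappa/\eps)\|P\|$.
Hence $P/\|P\|$ is within $4\kappa/\eps$ of $uv_{j+1}^*$ for some unit vector $u$.
In the same way, $Q/\|Q\|$ is within $4\kappa/\eps$ of $u_jv^*$ for some unit vector $v$.
Since $\rho_j$ is within $2\kappa$ of $|v_{j+1}^*u_j|$, we obtain
\[
 \Bigl|\frac{\|PQ\|}{\|P\|\,\|Q\|}-\rho_j\Bigr|\le\frac{10\kappa}\eps\le\frac\eps{10}.
\]
This proves \eqref{eq:quasi}. It also shows that the logarithms of the two terms on the left differ by at most
$12\kappa/\eps^2$. Taking $P=G_{j+1}$ and $Q=G_j\cdots G_0$ and summing over $j$ gives \eqref{eq:telescope}.
\end{proof}

The next lemma treats the case in which \eqref{eq:AP} holds at every phase. For a continuous matrix function $G$ on
$\bT$ and a rotation $\alpha$, let $G^{[p]}(\theta)=G(\theta+(p-1)\alpha)\cdots G(\theta)$,
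$I_p=\int\ln\|G^{[p]}\|$, and $\lambda(G)=\lim I_p/p$.

\begin{lemma}\label{lem:uniform}
Suppose that $G_i=G(\theta+i\alpha)$ satisfies the hypotheses of Lemma~\ref{lem:AP} for every $\theta$. Then $\lambda(G)$ is finite, and:

(i) $|I_{2p}-I_p-p\lambda(G)|\le12\cdot25^{-p}$ for $p\ge2$;

(ii) if $\|G'(\theta)-G(\theta)\|\le\delta\|G(\theta)\|$ for all $\theta$, then $\lambda(G')\le\lambda(G)+4\delta/\eps^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:quasi}, $\|G^{[p]}\|\ge(\eps/2)^{p-1}\prod\|G_i\|$, so $\lambda(G)$ is finite.
Also $\|\Lambda^2G^{[p]}\|\le\kappa^p\prod\|G_i\|^2$. Thus blocks of length $p$ satisfy \eqref{eq:AP} with
$\eps'=\eps/2$ and $\kappa'=25^{1-p}\kappa\le\eps'^2/100$. Apply \eqref{eq:telescope} to $q$ such blocks, integrate,
divide by $q$, and let $q\to\infty$. The result is (i), since $12\kappa'/\eps'^2\le12\cdot25^{-p}$.

For (ii), expand $G'^{[p]}$ using $G'=G+(G'-G)$. A term with $r$ factors $G'-G$ corresponds to cutting $G^{[p]}$ in at most
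$2r$ places. By \eqref{eq:quasi}, its norm is at most $\delta^r(2/\eps)^{2r}\|G^{[p]}\|$.
Summing gives $\|G'^{[p]}\|\le(1+4\delta/\eps^2)^p\|G^{[p]}\|$.
\end{proof}

\subsection{Invariant Tori}

We use the large deviation estimate of Duarte and Klein. This is the non-uniform fiber estimate of \cite{DK19};
the case $\det B\not\equiv0$ is in \cite[Ch.~6]{DK16}. It does not require a gap.

\medskip\noindent\textbf{Large deviations.}
\emph{Let $\omega$ satisfy \eqref{eq:DC}, and let $B$ be a real analytic square matrix function on $\bT^d$ whose top exponent is finite.
There is a $\nu\in(0,\frac12]$ such that, for all large $m$,}
\begin{equation}\label{eq:LDT}
 \Bigl|\ln\|B_m(\theta)\|-\int\ln\|B_m\|\Bigr|\le m^{1-\nu}
\end{equation}
\emph{outside a set of measure at most $e^{-m^\nu}$.}\medskip

We fix one $\nu$ that serves for all $B=\Lambda^kA$ with $k\le k_*$. We also need the following alternative
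(cf.~\cite{DK19}). For all large $m$,
\begin{equation}\label{eq:L2}
 \text{either}\quad B_m\equiv0\qquad\text{or}\qquad\bigl\|\ln\|B_m\|\bigr\|_{L^2}\le Cm .
\end{equation}
Indeed, the generic rank of $B_m$ is nonincreasing, so it equals a constant $r$ for $m\ge m_1$. Suppose that $r\ge1$.
The range of $B_m(\theta)$ lies in that of $B_{m_1}(\phi)$, where $\phi=\theta+(m-m_1)\omega$. For almost every $\phi$, the least singular
value of $B(\theta+m\omega)$ on the latter range is at least
$s(\phi)=c\|\Lambda^rB_{m_1+1}(\phi)\|/\|\Lambda^rB_{m_1}(\phi)\|$.
Hence $\|B_{m+1}(\theta)\|\ge s(\phi)\|B_m(\theta)\|$. The logarithm of the norm of a nonzero analytic function is in
$L^2$, so iteration gives \eqref{eq:L2}. For $B=\Lambda^kA$, the first alternative holds exactly when $k>k_*$.

Fix $1\le k\le k_*$ and define
\[
 \Delta_m=\frac{a^k_{2m}-a^k_m}m,\qquad c_m=a^{k-1}_m+a^{k+1}_m,\qquad E_m=2m\Delta_m-c_m .
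\]
Then $\Delta_m\to L^k$ and $E_m/m\to\mu^{(k)}-\mu^{(k+1)}$. If $k=k_*$, then $E_m=+\infty$ for large $m$.
The next lemma, a multiscale induction in the manner of \cite{GS}, shows that one large value of $E_m$ guarantees accuracy.

\begin{lemma}\label{lem:scale}
There is an $m_0$ such that, if $m\ge m_0$ and $E_m\ge m/(2\ln m)$, then $|\Delta_m-L^k|\le e^{-m^\nu/4}$.
\end{lemma}

\begin{proof}
Let $B=\Lambda^kA$, $a_m=a^k_m$ and $D_m=2a_m-a_{2m}\ge0$. Note that
\[
 \frac{\sigma_2(B_m)}{\|B_m\|}=\frac{\|\Lambda^{k-1}A_m\|\,\|\Lambda^{k+1}A_m\|}{\|B_m\|^2},\qquad E_m=2a_m-c_m-2D_m .
\]
By \eqref{eq:LDT}, outside a set of measure $5e^{-m^\nu}$ we have
\[
 \frac{\|B_{2m}(\theta)\|}{\|B_m(\theta+m\omega)\|\,\|B_m(\theta)\|}\ge\eps\equiv e^{-D_m-4m^{1-\nu}},\qquad
 \frac{\sigma_2(B_m(\theta))}{\|B_m(\theta)\|}\le\eps^2e^{-E_m+12m^{1-\nu}}\le\kappa\equiv\eps^2e^{-m^\nu}.
\]
Let $p=\lfloor e^{m^\nu/4}\rfloor$ and $q\in\{p,2p\}$. Let $Z(\theta)$ be the quantity inside the absolute value in
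\eqref{eq:telescope} for $G_i=B_m(\theta+im\omega)$. By Lemma~\ref{lem:AP}, $|Z|\le12qe^{-m^\nu}$ outside a set of measure
$5qe^{-m^\nu}$. By \eqref{eq:L2}, $\|Z\|_{L^2}\le Cqm$. The Cauchy--Schwarz inequality now gives, for large $m$,
\[
 |a_{qm}-qm\Delta_m-D_m|=\Bigl|\int Z\Bigr|\le12qe^{-m^\nu}+Cq^{3/2}me^{-m^\nu/2}\le1 .
\]
Put $M=pm$. Subtracting the two cases gives $|\Delta_M-\Delta_m|\le2/M$. Since $c_M\le pc_m$ by subadditivity,
\[
 E_M\ge pE_m-4\ge\frac M{2\ln m}-4\ge\frac M{2\ln M}.
\]
Thus the hypothesis holds at scale $M$, and the step can be repeated indefinitely. The scales at least double, and
$\Delta$ tends to $L^k$ along them. Therefore $|\Delta_m-L^k|\le4/M\le e^{-m^\nu/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
The bump function satisfies $\|g^{(r)}\|_{L^1}\le C^rr^{2r}$ for $r\ge1$ \cite{TL26}, so its Fourier transform is
$O(e^{-c|\xi|^{1/2}})$. By Poisson summation, $W(x)=\sum_tw_T(t)e^{2\pi itx}$ obeys
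\[
 |W(x)|\le C\exp\bigl(-c(T|x|_\bZ)^{1/2}\bigr).
\]
If $\hat A_j$ are the true Fourier coefficients, then $\hat A^T_j-\hat A_j=\sum_{l\ne j}\hat A_lW((l-j)\cdot\omega)$.
For $|j|,|l|\le N$ and $l\neq j$, condition \eqref{eq:DC} gives $T|(l-j)\cdot\omega|_\bZ\ge cT^{1/2}$. The terms with $|l|>N$ contribute at most
$Ce^{-cN}$. Hence
\begin{equation}\label{eq:recon}
 \sup_{\bT^d}\|\tA-A\|\le C\exp(-cT^{1/(2d+2)}).
\end{equation}
Allowing for the errors in $J_t$ and $\omega$, each factor of $\tA_q$ is within $T^C\exp(-T^\beta)$ of the corresponding factor of $A_q$.
Since $m^3\le T^\beta$, it follows that $\|\Lambda^k\tA_q-\Lambda^kA_q\|\le e^{-m^3/2}$ for $q=m,2m$.
Replacing $\tA$ by $A$ in \eqref{eq:b} therefore changes $b^k_q$ by at most $e^{m^2-m^3/2}$.

If $k>k_*$, then \eqref{eq:L2} gives $b^k_q=-m^2+o(1)$, so $k$ is rejected. If $k\le k_*$, then $|a^k_q|\le Cm$, and by
\eqref{eq:LDT} the cutoff $e^{-m^2}$ acts on $\|\Lambda^kA_q\|$ only on a set of measure $e^{-m^\nu}$. By \eqref{eq:L2} and Cauchy--Schwarz,
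\[
 |b^k_q-a^k_q|\le e^{-m^\nu/3}.
\]
For $k<k_*$, the left side of the second test in \eqref{eq:testI} is thus $E_m+o(1)$. For $k=k_*$ it is at least $m^2-Cm$,
while $E_m=\infty$. Consequently, for large $T$ every gap index is accepted, and every accepted index satisfies the
hypothesis of Lemma~\ref{lem:scale}. Lemma~\ref{lem:hull} then applies with $\eta=2e^{-m^\nu/4}$, and any $\zeta<\beta\nu/3$ will do.
\end{proof}

The tolerance in Theorem~\ref{thm:tori} means that $\omega$ need not be known in advance. Suppose that there are analytic angle coordinates
whose lift on the torus is $\theta$ plus a periodic function. Their increments along the orbit sample an analytic function with mean $\omega$.
By the proof of \eqref{eq:recon}, the WBA of these increments gives $\omega$ to the required accuracy.

\subsection{Invariant Circles}

Let $L^k(y)$ be the sum \eqref{eq:Lk} for $A(\cdot+iy)$. We use the following results of \cite[\S1.2 and Thms.~1.2, 1.3]{AJS}.

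\medskip\noindent\textbf{Complex phases.}
\emph{Let $\omega$ be irrational and $A$ holomorphic on $|\im\theta|<h$. Then $L^k(y)$ is either identically $-\infty$, or finite and convex on $(-h,h)$.
In the second case it is affine near every sufficiently small $y\ne0$.
If $k<n$, $L^k$ is affine near $y$, and the $k$th exponent of $A(\cdot+iy)$ exceeds the next one, then $A(\cdot+iy)$ is $k$-dominated.}\medskip

Here $k$-domination implies that $B=\Lambda^kA(\cdot+iy)$ has a continuous invariant splitting into a line $u(\theta)$, on which $B$ never vanishes,
and a hyperplane $s(\theta)$, with
\begin{equation}\label{eq:dom}
 \|B_m|_{s(\theta)}\|\le Ce^{-cm}\|B_m|_{u(\theta)}\| .
\end{equation}

We also need a classical property of interpolation at equidistributed nodes (cf.~\cite{Walsh}).

\begin{lemma}\label{lem:interp}
If $A$ is holomorphic on $|\im\theta|<h$ and $0<y<h$, then \eqref{eq:lagrange} satisfies $\|\tA-A\|\le e^{-cT}$ on $|\im\theta|\le y$
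for all large $T$.
\end{lemma}

\begin{proof}
Let $z=e^{2\pi i\theta}$ and $\Omega(z)=z^{-N}\prod_{t<T}(z-e^{2\pi it\omega})$. Choose $h'\in(y,h)$. Hermite's formula, applied to $z^NA$, gives
\[
 A(z)-\tA(z)=\frac1{2\pi i}\oint\frac{\Omega(z)}{\Omega(z')}\,\frac{A(z')}{z'-z}\,dz',
\]
where the contour is the boundary of the annulus $|\im\theta|<h'$. Since the nodes are equidistributed,
\[
 T^{-1}\ln|\Omega|\to\ln\max(1,|z|)-\tfrac12\ln|z|=\pi|\im\theta|
\]
uniformly on each circle $|z|=\text{const}\ne1$. The error on $|\im\theta|=y$ is therefore at most $\exp(-\pi(h'-y)T+o(T))$.
The maximum principle extends this bound to the strip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circles}]
\emph{Admissible heights.} By Lemma~\ref{lem:interp}, $\|\hat A^T_j\|\le Ce^{-c|j|}$ uniformly in $T$, and $\hat A^T_j\to\hat A_j$.
Hence each sufficiently small dyadic $y$ is admissible for all large $T$. Let $y_1$ be the largest height that is admissible for infinitely many $T$.
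For large $T$, no admissible height exceeds $y_1$. Fatou's lemma and \eqref{eq:adm} show that $A$ is holomorphic on
$|\im\theta|<3y_1$. Thus $\|\tA-A\|\le e^{-cT}$ on $|\im\theta|\le2y_1$, a strip that contains every height tested.

\emph{Passing heights are accurate.} Let $G$ be as in \eqref{eq:testII}, and let $G'=\Lambda^kA_m(\cdot+iy)$. Then
\begin{equation}\label{eq:GG}
 \|G-G'\|\le C^me^{-cT}
\end{equation}
uniformly for $0<y\le2y_1$. Suppose that $y$ passes. Since $m^{3/2}=o(T)$, the first test makes this difference at most
$\delta\min(\|G\|,\|G'\|)$, with $\delta=e^{-cT/2}$. For large $T$, both $G$ and $G'$ then satisfy the hypotheses of Lemma~\ref{lem:uniform} with
$\alpha=m\omega$, $\eps=1/(2m)$ and $\kappa=2/m^3$. Apply part (i) to $G$ with $p=T$, and part (ii) in both directions.
Since $\lambda(G')=mL^k(y)$, this number is finite and
\begin{equation}\label{eq:accurate}
 |\tilde L^k(y)-L^k(y)|\le12\cdot25^{-T}+16m\delta\le e^{-c'T}.
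\end{equation}
The constant $c'$ does not depend on $y$. In particular, every accepted $k$ has $k\le k_*$. By convexity,
$2L^k(y)-L^k(2y)\le L^k(0)$, so $\ell_k\le L^k+3e^{-c'T}$.

\emph{Gap indices are accepted.} Let $k$ be a gap index. Being continuous, and locally affine at small $y>0$, the function $L^k(y)$ is affine on some interval $[0,y_*]$.
The gap $2L^k(y)-L^{k-1}(y)-L^{k+1}(y)$ is continuous or identically $+\infty$, so we may assume that it is positive there.
If $k<n$, then $A(\cdot+iy)$ is $k$-dominated for $0<y<y_*$. If $k=n$, then $B=\det A(\cdot+iy)$ has no zeros for small $y>0$, and the following argument holds with $s=\{0\}$.

Fix a small dyadic $y_0<y_*/2$, and consider the heights $y_0$ and $2y_0$. By \eqref{eq:dom}, $\|B_m\|$ is comparable to $\|B_m|_u\|$, uniformly in $m$ and $\theta$.
The latter is multiplicative along orbits and is at least $e^{-Cm}$. Also $\sigma_2(B_m)\le\|B_m|_s\|$. For $G'=B_m$, the three quantities in
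\eqref{eq:testII} are therefore at least $e^{-Cm}$, at most $Ce^{-cm}$, and at least $c$, respectively.
By \eqref{eq:GG}, both heights pass for all large $T$. Since $2L^k(y_0)-L^k(2y_0)=L^k(0)$, the estimate \eqref{eq:accurate} gives
$\ell_k\ge L^k-3e^{-c'T}$. Lemma~\ref{lem:hull} completes the proof.
\end{proof}

\subsection{Cost}\label{sec:cost}

The integrands in \eqref{eq:b} can vary on exponentially small scales, so a uniform grid will not do. We integrate one variable at a time,
keeping the terms of each quadrature sum separate. We use Collins's theorem \cite{Collins,BPR}: for a fixed number of variables, quantifier elimination and
cylindrical algebraic decomposition, with defining formulas for the cells, take time polynomial in the size of the input.
Polynomials are written densely, with integer coefficients. The device of cutting where derivatives change sign is taken from
the Yomdin--Gromov lemma \cite{Gromov}. For another approach to such integrals see \cite{LMS}.

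\begin{lemma}\label{lem:quad}
Fix $d$. If the graph of $\varphi:[0,1]^d\to[-1,1]$ is given by a quantifier-free semialgebraic formula of size $S$, then
$\int\varphi$ can be computed to within $2^{-r}$ in time polynomial in $S+r$.
\end{lemma}

\begin{proof}
First let $\psi:(0,1)\to[-1,1]$ be smooth, with $\psi^{(r)}$ monotone. For $t\in(0,1)$ put $\delta=\min(t,1-t)$.
The $r$th differences with step $\delta/(2r)$ on either side of $t$ are at most $2^r$. By the mean value theorem and monotonicity,
$|\psi^{(r)}(t)|\le(4r/\delta)^r$. Cut each interval $[2^{-j-1},2^{-j}]$, $1\le j<r$, and its mirror image about $\frac12$, into 24 equal parts.
On each part, interpolation at $r$ equally spaced points has error at most $(4e/24)^r<2^{-r}$.
Integrating these interpolants gives a rule, independent of $\psi$, with
\begin{equation}\label{eq:rule}
 \Bigl|\int_0^1\psi-\sum_i\varpi_i\psi(\xi_i)\Bigr|\le3\cdot2^{-r}.
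\end{equation}
It has $O(r^2)$ rational nodes and weights, computable in time polynomial in $r$.

Now write the graph as $z=\varphi(x,t)$ with $x\in\bR^{d-1}$. Let $F(x,t,z)$ be the squarefree part of the product of the nonzero polynomials in its formula.
The graph has empty interior, so $F$ vanishes on it. Where $\varphi$ is smooth and $F_z\ne0$, implicit differentiation gives $\partial_t^j\varphi=H_j/F_z^{2j-1}$, with $H_1=-F_t$ and
\[
 H_{j+1}=F_z(F_z\partial_tH_j-F_t\partial_zH_j)-(2j-1)H_j(F_zF_{zt}-F_tF_{zz}).
\]
Thus $H_{r+1}$ has polynomial size. Compute a cylindrical decomposition on whose cells the original polynomials, $F_z$ and $H_{r+1}$ have constant signs.
Up to a null set, the cube is a union of open cells
\[
 \mathcal C=\{(x,t):x\in\mathcal C',\ t_-(x)<t<t_+(x)\},
\]
and over each of them the graph is a single continuous section. On this section $F_z\ne0$, since otherwise the resultant of $F$ and $F_z$ in $z$
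would vanish on an open set. So $\varphi$ is analytic on $\mathcal C$, and $\partial_t^{r+1}\varphi$ has constant sign there.

Apply \eqref{eq:rule} on each vertical segment. With total error at most $3\cdot2^{-r}$,
\[
 \int\varphi\approx\sum_{\mathcal C,i}\varpi_i\int_{[0,1]^{d-1}}\varphi_{\mathcal C,i},\qquad
 \varphi_{\mathcal C,i}(x)=(t_+-t_-)\,\varphi\bigl(x,t_-+\xi_i(t_+-t_-)\bigr),
\]
where $\varphi_{\mathcal C,i}=0$ outside $\mathcal C'$. Each $\varphi_{\mathcal C,i}$ takes values in $[-1,1]$, and quantifier elimination gives its graph a formula of polynomial size.
There are polynomially many terms, and each is needed to polynomially many digits. The lemma follows by induction on $d$, after replacing $r$ by $r+3$.
For $d=0$ the task is to approximate a real algebraic number.
\end{proof}

The integrals \eqref{eq:b} and \eqref{eq:Ltilde} are built from terms $\int\ln\max(\|P\|,e^{-S'})$. Here $P$ is a matrix trigonometric polynomial of fixed size,
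with degree at most $S$ and coefficients at most $e^S$, and $S'\le S=T^{O(1)}$. For \eqref{eq:Ltilde}, these bounds follow from
\eqref{eq:adm}, \eqref{eq:testII} and \eqref{eq:quasi}, which allow a cutoff that never acts.

Replace the entries of $P$ by rational Taylor polynomials of degree $O(S)$. Replace the logarithm by such polynomials on $O(S)$ dyadic intervals, and round the cutoff.
This can be done while changing the integrand by less than $e^{-2S}$. The operator norm is definable with a bounded number of variables, so after rescaling,
Lemma~\ref{lem:quad} applies. Quantifier elimination also decides \eqref{eq:testII} for the polynomial approximations.

All remaining steps are arithmetic with polynomially many Fourier coefficients. The only small denominators are those in \eqref{eq:lagrange}.
They require $O(T\ln(1/\min_{0<t<T}|t\omega|_\bZ))$ additional digits. This proves the cost statements in Theorems~\ref{thm:tori} and~\ref{thm:circles}.

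\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider $f(\theta,\xi)=(\theta+\omega,e^{\varphi(\theta)}\xi)$ and the orbit $x_t=(t\omega,0)$. The data depend only on the values $\varphi(t\omega)$,
and the sum of the exponents is $\int\varphi$.

Let $N=\lceil T^{1/d}\rceil$. Since $(2N+1)^d>T$, some trigonometric polynomial $P$ of degree $N$, with $\int|P|^2=1$, vanishes at $t\omega$ for all $0\le t<T$.
The Fourier coefficients of $\varphi_T=|P|^2$ are at most one, so $|\varphi_T|\le e^{C_0N}$ on $|\im\theta|\le1$, where $C_0$ depends only on $d$.
Choose $T_1<T_2<\cdots$ so that the numbers $\eta_i=e^{-2C_0N_i}$ satisfy $\sum_{l>i}\eta_l\le\eta_i/2$. For any signs $s_i=\pm1$, the function
\[
 \varphi=\sum_is_i\eta_i\varphi_{T_i}
\]
is holomorphic on $|\im\theta|<1$, and its mean is $\sum s_i\eta_i$.

The first $T_i$ data do not depend on $s_l$ for $l\ge i$. We can therefore choose the signs in turn so that $\sum_{l\le i}s_l\eta_l$ is at least $\eta_i$ away from
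the sum of the estimates made at time $T_i$. One of the $d+1$ estimates is then in error by at least $\eta_i/(2d+2)$.
\end{proof}

\subsection{Outliers}

We now compare these results with the three nonchaotic exceptions found in \cite{SM}.

\textbf{Shear:} Transverse vectors on a torus with shear grow linearly, and the WBA was seen to converge only as $1/T$. When all the exponents coincide, the only
gap index is $n$. Lemma~\ref{lem:hull} recovers the others by linear interpolation, so the growth of individual vectors does no harm.
The same mechanism handles multiple nonzero exponents.

\textbf{Noninvertible maps:} Here we can prove that no choice of nonnegative weights for the stretching factors is fast. Consider
\[
 f(\theta,\xi)=(\theta+\omega,\ \xi\sin2\pi\theta).
\]
The circle $\xi=0$ has exponents $0$ and $-\ln2$. At each step, the logarithms of the two Gram--Schmidt factors add up to
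\[
 \ln|\sin2\pi\theta|=-\ln2-\sum_{j\ge1}\frac{\cos4\pi j\theta}j .
\]
Take any weights $w(t)\ge0$, $0\le t<T$, with sum one, and let $W(x)=\sum_tw(t)e^{2\pi itx}$. Averaged over the initial phase, the squared error in
$\mu^{(1)}+\mu^{(2)}$ is $\frac12\sum_jj^{-2}|W(2j\omega)|^2$. By Dirichlet's theorem, some $1\le j\le6T$ has $|2j\omega|_\bZ\le1/(6T)$, and then
$\operatorname{Re}W(2j\omega)\ge\frac12$. The root mean square error is thus at least $1/(17T)$, for every $T$ and every $\omega$.
This covers all five weights tested in \cite{SM}. By contrast, Theorem~\ref{thm:circles} gives the error $e^{-cT}$ from every initial phase.

\textbf{Weak chaos:} Let $A:\bT^d\to SL(2,\bR)$ be analytic with $L^1>0$, and let it act on the projective line over the rotation.
This skew product has an attracting measurable graph with transverse exponent $-2L^1$. When $A$ is not uniformly hyperbolic, the graph is not continuous and is
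a strange nonchaotic attractor; the Harper map is a standard example \cite{HP}. Theorems~\ref{thm:tori} and~\ref{thm:circles}, applied to the matrices $A(t\omega)$,
give its exponent at the stated rates. Strange nonchaotic attractors that are not of this form are not covered.

\section{Conclusions}\label{sec:conclusions}

On an analytic torus the Jacobian is an analytic function of the phase, even when the stretching factors are not. By averaging the Jacobian, we obtained the
whole Lyapunov spectrum with a stretched exponential error for almost every rotation vector, with no condition on the linearization.
On circles the error is exponential for every irrational rotation number, and this is optimal up to the constant in the exponent.

These are asymptotic results. The time at which the rates set in depends on $A$, and we have given no stopping rule. Method II needs $\omega$ to high precision,
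and the degree of the polynomial in the cost is large. Neither method has been tested numerically, and the WBA remains much cheaper where it works.

For $d\ge2$ there is still a gap between the exponent $\zeta$ of Theorem~\ref{thm:tori} and the bound $1/d$ of Theorem~\ref{thm:lower}.
We have also not addressed the question raised in \cite{SM} about typical chaotic sets. Between these lies a natural next problem:
can the exponents of a general strange nonchaotic attractor be computed with super-polynomial convergence?

\end{document}
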